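\documentclass[envcountsame,runningheads]{llncs}

\usepackage{amsmath,amssymb,stmaryrd,proof}

\renewcommand{\qed}{\hfill\ensuremath{\dashv}}
\newcommand{\Kt}{\mathsf{Kt}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\LNS}{\mathsf{LNS}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ctx}{\mathcal{G}\sslash}
\newcommand{\poly}{\mathrm{poly}}

\title{Linear nested sequents for converse modalities: unbounded nesting is
necessary, and suffices for the two-way $\mu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Linear nested sequents for converse modalities}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how much nesting a cut-free calculus for converse modalities
needs. No calculus with local rules, the signed subformula property and
bounded nesting depth is complete for $\Kt$, $\KB$, $\mathsf{KTB}$, tense
$\mathsf{S4}$ or bi-intuitionistic logic. This rules out hypersequents.
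Linear nesting, on the other hand, suffices for the full two-way modal
$\mu$-calculus. We give a cut-free linear nested sequent calculus in which
every valid formula has a proof generated by a finite pushdown table.
Correctness of tables is decidable, and a table can be found in exponential
time, which is optimal.
\end{abstract}

\section{Introduction}

Converse modalities are a classical obstacle to cut elimination. The usual
Gentzen calculi for tense logic $\Kt$ and symmetric modal logic $\KB$ need
cut, and there are two known remedies. One keeps ordinary sequents and allows
analytic cuts~\cite{Takano,KowalskiOno}. The other adds structure to sequents,
as in display calculi~\cite{Wansing} and nested sequents~\cite{Kashima}.
Gor\'e and Lellmann~\cite{GL} asked how little structure is enough. They showed
that a \emph{list} of sequents, modified only at its end, suffices for $\Kt$
and $\KB$. Their claim of minimality was relative to the calculi then known,
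and it leaves two questions.

The first is whether less would do. The obvious candidates are
hypersequents~\cite{Avron}. Lahav's hypersequent calculus for $\KB$ uses
analytic cut~\cite{Lahav}, and the recent uniform treatment by
Kushida~\cite{Kushida} eliminates cut except for $\KB$, $\mathsf{KDB}$ and
$\mathsf{KTB}$. There are limitative theorems for particular formats of sequent
and hypersequent rules~\cite{LP,Lellmann}, but we know of none that excludes
bounded nesting for these logics.

The second is whether lists remain enough for stronger logics. The test case is
the two-way $\mu$-calculus~\cite{Vardi}, which contains $\Kt$ and propositional
dynamic logic with converse. Its cut-free calculus~\cite{AJL} uses tree-shaped
sequents and an infinitely branching rule. The finitary calculi for it, or for
its alternation-free fragment, use cut~\cite{AELMV,RV,KV}. Kloibhofer and
Venema~\cite{KV} point out the difficulty: nested sequents fit badly with
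cyclic proofs, because there are infinitely many of them to consider.

We answer both questions. A normal logic with converse has a local cut-free
calculus of bounded nesting depth only if it proves a bound on the diameter of
its models (Cor.~\ref{cor:lower}). This holds whatever the shape of the
sequents, and it shows that $\KB$, $\mathsf{KDB}$ and $\mathsf{KTB}$ are exactly
the logics of the modal cube without such a calculus. In the other direction,
adding an unfolding rule to the calculus of Gor\'e and Lellmann gives a
complete non-wellfounded calculus for the two-way $\mu$-calculus
(Thm.~\ref{thm:complete}). Its proofs cannot always be made cyclic. But a list
modified only at its end is a stack, and the proofs can always be generated by
a finite pushdown table. To our knowledge this is the first proof system for
the two-way $\mu$-calculus that is both finitary and cut-free.

The completeness proof builds on several known ideas. The condition on infinite
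branches is that of Niwi\'nski and Walukiewicz~\cite{NW}. Saturation with
restarts comes from~\cite{GL} and from tableaux for converse~\cite{GW}. Our
records are a form of Vardi's annotations~\cite{Vardi}, which appear as trace
atoms in~\cite{RV,KV}, and replacing a pushdown game by a finite one goes back
to Walukiewicz~\cite{Walukiewicz}. Non-wellfounded linear nested sequents have
been used for linear temporal logic~\cite{LZ}. The new point is that a record
is never guessed by a cut. It lists traces that have already occurred on the
branch, and it grows through restarts.

\section{Preliminaries}

Fix a finite non-empty set $D$ of \emph{directions} with an involution
$d\mapsto\bar d$. For $\Kt$ there are two directions, converse to each other.
For $\KB$ there is one, with $\bar d=d$. \emph{Modal formulae} are given by
\[
 A ::= p\mid\bot\mid\top\mid\neg A\mid A\land A\mid A\lor A\mid\dia d A\mid[d]A ,
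\]
with $\to$ defined as usual. A \emph{model} has a non-empty set of worlds, a
valuation, and relations $R_d$ with $R_{\bar d}=R_d^{-1}$. The \emph{distance}
between two worlds is the length of a shortest path between them in
$\bigcup_d R_d$. The \emph{depth} of an occurrence in a formula is the number
of modalities above it. Its \emph{sign} is positive or negative according as
the number of negations above it is even or odd.

A \emph{logic with converse} is a normal modal logic $L$ containing
$p\to[d]\dia{\bar d}p$ for all $d$. An \emph{$L$-model} is a model in which all
of $L$ holds at every world. By the canonical model construction, every formula
outside $L$ is false somewhere in an $L$-model. Since $L$ is closed under
substitution, an $L$-model remains one if an atom is made false everywhere.

For the \emph{two-way $\mu$-calculus} we allow negation only on atoms, and add
variables $x$ and fixpoint formulae $\eta x.A$ with $\eta\in\{\mu,\nu\}$. Only
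formulae without free variables occur in sequents. The \emph{reducts} of a
Boolean or modal formula, other than a literal, are its immediate subformulae.
The reduct of $\eta x.A$ is $A[\eta x.A/x]$. The \emph{closure} $\Phi$ of a
formula $\varphi$ is the least set containing $\varphi$ and closed under
reducts. Its cardinality $N$ is at most the length of $\varphi$.

List the fixpoint formulae of $\Phi$ from longest to shortest. The $j$-th has
\emph{priority} $2j$ if it is a $\nu$-formula and $2j+1$ if it is a
$\mu$-formula. All other formulae have priority $1$. An infinite sequence of
successive reducts is \emph{good} if the greatest priority occurring infinitely
often is even. Equivalently, the shortest formula occurring infinitely often is
a $\nu$-formula.

The \emph{evaluation game} has positions $(w,A)$, and each move passes to a
reduct. Verifier chooses at disjunctions and Falsifier at conjunctions. At
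$\dia dA$ Verifier chooses an $R_d$-successor, and at $[d]A$ Falsifier does. A
player who cannot choose loses. Verifier wins at a true literal or $\top$,
loses at a false literal or $\bot$, and wins an infinite play if its sequence
of formulae is good. We use the standard fact that $A$ is false at $w$ iff
Falsifier wins from $(w,A)$, and that one positional strategy wins from all
such positions~\cite{EJ,GTW}.

\section{A Linear Nested Sequent Calculus for the Two-Way $\mu$-Calculus}

\begin{definition}
A \emph{linear nested sequent} is a list
$\Gamma_0\sslash_{d_1}\Gamma_1\sslash_{d_2}\cdots\sslash_{d_n}\Gamma_n$ of
finite sets of formulae, its \emph{components}. It is \emph{falsified} by
worlds $w_0,\dots,w_n$ of a model if $w_{i-1}R_{d_i}w_i$ for $1\le i\le n$ and
each formula of each $\Gamma_i$ is false at $w_i$. It is \emph{valid} if it
cannot be falsified.
\end{definition}

\begin{figure}[t]
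\hrule\smallskip
\[
 \infer[(\mathrm{id})]{\ctx\Gamma,p,\neg p}{}\qquad
 \infer[(\top)]{\ctx\Gamma,\top}{}\qquad
 \infer[(\eta)]{\ctx\Gamma,\eta x.A}{\ctx\Gamma,\eta x.A,A[\eta x.A/x]}
\]
\[
 \infer[(\lor_i)]{\ctx\Gamma,A_0\lor A_1}{\ctx\Gamma,A_0\lor A_1,A_i}\qquad
 \infer[(\land)]{\ctx\Gamma,A_0\land A_1}
   {\ctx\Gamma,A_0\land A_1,A_0 & \ctx\Gamma,A_0\land A_1,A_1}
\]
\[
 \infer[(\mathrm{box})]{\ctx\Gamma,[d]A}{\ctx\Gamma,[d]A\sslash_d A}\qquad
 \infer[(\mathrm{prop})]{\ctx\Gamma,\dia dA\sslash_d\Delta}
   {\ctx\Gamma,\dia dA\sslash_d\Delta,A}
\]
\[
 \infer[(\mathrm{restart})]{\ctx\Gamma\sslash_d\Delta,\dia{\bar d}A}{\ctx\Gamma,A}
\]
\hrule
\caption{The system $\LNS_\mu$, where $\ctx$ is a possibly empty initial part
of the list}
\label{fig:rules}
\end{figure}

The rules are in Fig.~\ref{fig:rules}. Apart from $(\eta)$, they are a
one-sided version of the system $\LNS^*_\Kt$ of~\cite{GL}, without external
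weakening. In a rule with premisses, the displayed formula of the conclusion is
\emph{principal}, and its displayed reduct is the \emph{side formula}. A rule
may be applied even if its side formula is already present.

A \emph{derivation} is a possibly infinite tree of rule applications whose
leaves are instances of $(\mathrm{id})$ or $(\top)$. Along a branch, a
component keeps its identity from its creation until a restart deletes it, and
it never loses a formula.

\begin{definition}
A \emph{trace} on a branch selects one formula in one component of each
sequent, from some sequent onwards. At each step it either \emph{waits} at the
same formula of the same component, or \emph{moves} from the principal formula
to the side formula. It is \emph{good} if it moves infinitely often and the
formulae from which it moves form a good sequence. A \emph{proof} is a
derivation in which every infinite branch has a good trace.
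\end{definition}

The \emph{weight} of a finite segment of a trace, or of a play of the
evaluation game, is the greatest priority of a formula from which it moves. It
is $0$ if there is no move.

\begin{example}\label{ex:star}
Let $P=\mu y.(p\lor\dia{\bar d}y)$ and $F=\nu x.(P\land[d]x)$. To prove
$\neg p\lor F$, add both disjuncts, unfold $F$ and apply $(\land)$. In the
premiss with $[d]F$, apply $(\mathrm{box})$, unfold $F$ again and continue in
the same way. In a premiss with $P$, unfold $P$, add $\dia{\bar d}P$ and
restart, repeating this until only the first component is left. There we obtain
$p$ and close the branch. The only infinite branch has a good trace through
$F$.
\end{example}

\begin{theorem}[Soundness]\label{thm:sound}
Every provable sequent is valid.
\end{theorem}

\begin{proof}
Suppose the end-sequent of a proof is falsified in some model. Fix a positional
strategy with which Falsifier wins from all false positions. We construct a
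branch of falsified sequents, in which each component keeps its world. At
$(\land)$ take the premiss chosen by the strategy. At $(\mathrm{box})$ give the
new component the world chosen by the strategy. The other rules preserve
falsification; for $(\mathrm{restart})$ this uses $R_{\bar d}=R_d^{-1}$. No
axiom is falsified, so the branch is infinite and has a good trace. The moves
of this trace form a play that starts at a false position, follows the
strategy, and is won by Verifier. This is a contradiction.\qed
\end{proof}

A cyclic proof has only finitely many distinct sequents. Such proofs are not
enough here, even if the calculus may forget old components.

\begin{proposition}
Every proof of $\neg p\lor F$ from Ex.~\ref{ex:star} contains arbitrarily long
sequents. This remains true if we add rules that, read upwards, delete a
formula, the first component or the last component.
\end{proposition}

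\begin{proof}
The proof of Thm.~\ref{thm:sound} covers the added rules, so all sequents in a
proof are valid. Follow the branch that always chooses $[d]F$ at $(\land)$.
Neither $P$ nor $p$ appears on it, so it is infinite. Every sequent on it
contains $\neg p$ or $\neg p\lor F$, since otherwise it is falsified on an
infinite $R_d$-chain where $p$ is false everywhere. These two formulae occur
only in the original first component, which is therefore never deleted. A good
trace on the branch passes through $(\mathrm{box})$ infinitely often, going one
component to the right each time, and never goes left.\qed
\end{proof}

Since the rules inspect only the last two components, there is another way of
presenting a proof finitely.

\begin{definition}\label{def:table}
A \emph{table} has a finite set of \emph{tags}, one of which is initial. Each
tag carries a direction and a finite set of formulae. A word of tags thus
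spells a sequent, the first direction being ignored. For some words $u$ of
length one or two, the table has an \emph{entry}. It consists of a rule
application whose conclusion is spelled by $u$, together with words
$u_1,\dots,u_r$ that spell its premisses and have the same first direction as
$u$.

The table generates a tree of words from the initial tag. Given a word, write
it as $vu$, where $u$ is its suffix of length two, or the whole word if it has
length one. Apply the entry for $u$ and continue with $vu_1,\dots,vu_r$. The
table is a \emph{pushdown proof} if all required entries exist and the
resulting derivation is a proof.
\end{definition}

\begin{proposition}
It is decidable whether a table is a pushdown proof.
\end{proposition}

\begin{proof}
We use that language inclusion is decidable for nondeterministic B\"uchi
visibly pushdown automata~\cite{AM}. In such an automaton, the input letter
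determines whether a transition pushes, pops or leaves the stack alone.

Code a branch by listing the entry used and the premiss chosen at each step.
Letters for $(\mathrm{box})$ push and letters for $(\mathrm{restart})$ pop. An
automaton that keeps the last two tags in its state and the earlier ones on its
stack accepts the codes of the infinite branches. Whether it can reach a word
without an entry is a pushdown reachability problem, hence decidable.

A second automaton does the same and also guesses a trace, by marking one
formula of one tag. The mark is pushed and popped with its tag, and the run
dies if the mark is deleted. Moves involve only the last two components, so the
automaton can follow them. It guesses an even priority $k$ and checks that
eventually all moves have priority at most $k$, and infinitely many have
priority $k$. Every infinite branch has a good trace iff the language of the
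first automaton is included in that of the second.\qed
\end{proof}

\section{Completeness via proof search and counter-models}

Fix a formula $\varphi$ with closure $\Phi$ of cardinality $N$. For $\Kt$, proof
search applies a rule when it adds a new formula. With fixpoints we apply a
rule when it adds a new trace segment, and we keep the following data to detect
this.

\begin{definition}
A \emph{record} is a set $S$ of triples $(A,k,B)$, with $A,B\in\Phi$ and
$0\le k\le 2N+1$, such that $(A,k,B)\in S$ implies $(A,0,A),(B,0,B)\in S$. Put
\[
 \Gamma(S)=\{A:(A,0,A)\in S\},\qquad I(\Gamma)=\{(A,0,A):A\in\Gamma\}.
\]
For a triple $e=(B,l,C)$ with $B\in\Gamma(S)$ and $l\ge1$, put
\[
 S+e=S\cup\{(C,0,C)\}\cup\{(A,\max(k,l),C):(A,k,B)\in S\}.
\]
We say that $S$ \emph{absorbs} $e$ if $S+e=S$. A \emph{loop} is a triple
$(A,k,A)$ with $k$ even and positive.
\end{definition}

The \emph{local triples} of a disjunction, conjunction or fixpoint formula $B$
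are the triples $(B,l,C)$, where $l$ is the priority of $B$ and $C$ is a reduct
of $B$. A record $S$ is \emph{saturated} if:
\begin{itemize}
\item it contains no loop, and $\Gamma(S)$ contains neither $\top$ nor a pair
  $p,\neg p$;
\item it absorbs all local triples of the disjunctions and fixpoint formulae in
  $\Gamma(S)$;
\item it absorbs at least one local triple of each conjunction in $\Gamma(S)$.
\end{itemize}
Let $\beta=[d]A\in\Gamma(S)$. The \emph{descents} of $(S,\beta)$ are the pair
$(\beta,A)$ and the pairs $(\dia dB,B)$ with $\dia dB\in\Gamma(S)$. The
\emph{returns} of a record $S'$ to $(S,\beta)$ are the triples
\[
 (E,\max(1,k),C)\quad\text{such that $(E,B)$ is a descent and }
 (B,k,\dia{\bar d}C)\in S'.
\]
We say that $S'$ \emph{answers} $(S,\beta)$ if $S'$ is saturated,
$B\in\Gamma(S')$ for every descent $(E,B)$, and $S$ absorbs every return of
$S'$.

The only real choice in proof search is which box to open. We make this choice
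using a finite game.

\begin{definition}
In the \emph{search game}, Refuter begins with a saturated record $S_0$ such
that $\varphi\in\Gamma(S_0)$. In round $i$, Prover chooses a box formula
$\beta_i\in\Gamma(S_i)$, and Refuter chooses an answer $S_{i+1}$ to
$(S_i,\beta_i)$. A player who cannot move loses.

A \emph{thread} of an infinite play is a sequence of triples
$(B_i,k_i,E_i)\in S_i$ such that $B_0=\varphi$ and each $(E_i,B_{i+1})$ is a
descent of $(S_i,\beta_i)$. Prover wins the play iff it has a thread for which
$\limsup_i k_i$ is even and positive.
\end{definition}

\begin{lemma}\label{lem:game}
The search game is determined, and its winner can be computed in time
$2^{\poly(N)}$. If Prover wins, one can compute within that time a set $M$, an
element $m_0\in M$, and functions $f,\delta$ such that
$\beta_i=f(m_i,S_i)$, with $m_{i+1}=\delta(m_i,S_i)$, is a winning strategy.
\end{lemma}

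\begin{proof}
There are $2^{O(N^3)}$ records. A B\"uchi automaton with $O(N^2)$ states,
reading the pairs $(S_i,\beta_i)$, can guess a thread and verify its limit
superior. A B\"uchi automaton with $s$ states can be converted into a
deterministic parity automaton with $2^{O(s\log s)}$ states and $O(s)$
priorities~\cite{Piterman}. The product of this automaton with the search game
is a parity game with $2^{\poly(N)}$ positions and $\poly(N)$ priorities. A
parity game with $t$ positions and $r$ priorities is positionally determined,
and winning strategies can be computed in time $t^{O(r)}$~\cite{GTW}. Take $M$
to be the set of states of the deterministic automaton.\qed
\end{proof}

\subsection{Extracting a counter-model}

\begin{lemma}\label{lem:model}
If Refuter wins the search game, then $\varphi$ is not valid.
\end{lemma}

\begin{proof}
Fix a winning strategy for Refuter. As worlds take the finite plays that follow
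it and end in a record, and write $S_v$ for the last record of $v$. The worlds
form a tree, in which $v$ has one child $v\beta$ for each box
$\beta\in\Gamma(S_v)$. For $\beta=[d]A$ put $v\,R_d\,v\beta$ and
$v\beta\,R_{\bar d}\,v$. Make $p$ true at $v$ iff $\neg p\in\Gamma(S_v)$. Then
every literal in $\Gamma(S_v)$ is false at $v$.

Let Falsifier play as follows. At a conjunction in $\Gamma(S_v)$ he chooses a
conjunct whose local triple is absorbed by $S_v$. At a box
$\beta\in\Gamma(S_v)$ he goes to $v\beta$. We claim that in every finite play
that starts with $\varphi$ at the root and follows this strategy:
\begin{enumerate}
\item[(a)] every position $(v,A)$ satisfies $A\in\Gamma(S_v)$;
\item[(b)] if a segment of weight $k$ leads from $(v,A)$ to $(v,B)$ within the
  subtree of $v$, then $(A,k,B)\in S_v$.
\end{enumerate}
We use induction on the length of the play. For segments without moves, (b)
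follows from (a). There are three possibilities for the last move.

If it stays at $v$, it corresponds to a local triple absorbed by $S_v$. Both
claims follow from absorption and the induction hypothesis.

If it goes from $(v,E)$ to a child $(v\beta,B)$, then $(E,B)$ is a descent of
$(S_v,\beta)$. This gives (a), and there is no new segment with moves to
consider in (b).

Suppose it goes from a child $v\beta$ to $v$, where $\beta$ has direction $d$.
Then it is a move of Verifier from $(v\beta,\dia{\bar d}C)$ to $(v,C)$.
Consider the most recent move from $v$ to $v\beta$, say from $(v,E)$ to
$(v\beta,B)$. It is a descent, and since then the play has stayed in the
subtree of $v\beta$. By the induction hypothesis
$(B,k,\dia{\bar d}C)\in S_{v\beta}$, where $k$ is the weight of this part of
the play. So $S_v$ absorbs the return $(E,\max(1,k),C)$. This gives (a). It
also gives (b), by the induction hypothesis for the part of the segment that
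ends at $(v,E)$.

By (a) and saturation, Falsifier can always follow his strategy, and he wins
every finite maximal play. Consider an infinite play, and let $k$ be the
greatest priority occurring infinitely often.

Suppose some world is visited infinitely often, and let $v$ be such a world
closest to the root. The play eventually stays in the subtree of $v$, and some
position $(v,A)$ recurs. A sufficiently late and long segment between two
visits to $(v,A)$ has weight $k$. Hence $(A,k,A)\in S_v$. Since $S_v$ has no
loop, $k$ is odd.

Otherwise let $v_0$ be the root, and let $v_{i+1}$ be the world reached just
after the last visit to $v_i$. By induction, $v_{i+1}$ is a child of $v_i$, and
the play never again leaves its subtree. Cut the play at these moves. By (b),
the pieces give a thread $(B_i,k_i,E_i)\in S_{v_i}$, and
$k=\limsup_i\max(1,k_i)$. Refuter wins the play of the search game along
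$v_0,v_1,\dots$, so $k$ is odd.

Thus Falsifier wins, and $\varphi$ is false at the root.\qed
\end{proof}

\subsection{Extracting a proof}

\begin{lemma}\label{lem:proof}
If Prover wins the search game, then a pushdown proof of $\varphi$ can be
computed in time $2^{\poly(|\varphi|)}$.
\end{lemma}

\begin{proof}
Take $M,m_0,f,\delta$ from Lem.~\ref{lem:game}. A tag is a tuple $(d,S,m,X)$,
where $d\in D$, $S$ is a record without loops, $m\in M$, and $X\subseteq\Phi$
is a set of diamond formulae awaiting propagation. The tag carries the
direction $d$ and the set $\Gamma(S)$. The initial tag is
$(d,I(\{\varphi\}),m_0,\emptyset)$ for an arbitrary $d$. Define
\[
 S\oplus e=\begin{cases}
   S+e&\text{if $S+e$ contains no loop,}\\
   I(\Gamma(S+e))&\text{otherwise.}
 \end{cases}
\]
We call the second case a \emph{reset}. In both cases $\Gamma(S\oplus e)$ is
$\Gamma(S)$ together with the last formula of $e$.

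Let the last tag be $(d',S',m',X)$. Let the tag before it, if there is one, have
record $S$ and memory $m$, and put $\beta=f(m,S)$. Use the first of the
following steps that applies, resolving choices by a fixed order.
\begin{enumerate}
\item If $\dia{d'}B\in X$, apply $(\mathrm{prop})$ to it, remove it from $X$,
  and replace $S'$ by $I(\Gamma(S')\cup\{B\})$.
\item If $(\mathrm{id})$ or $(\top)$ applies, close the branch.
\item If $S'$ is not saturated, there is a disjunction or fixpoint formula with
  an unabsorbed local triple, or a conjunction with no absorbed local triple.
  Apply the corresponding rule. In each premiss replace $S'$ by $S'\oplus e$,
  where $e$ is the unabsorbed triple for that premiss.
\item If some return $e=(E,k,C)$ of $S'$ to $(S,\beta)$ is not absorbed by $S$,
  apply $(\mathrm{restart})$ to $\dia{\bar{d'}}C$. Delete the last tag and
  replace $S$ by $S\oplus e$.
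\item Otherwise apply $(\mathrm{box})$ to $f(m',S')=[d'']A$. Append the tag
  \[
   \bigl(d'',\ I(\{A\}),\ \delta(m',S'),\ \{\dia{d''}B:\dia{d''}B\in\Gamma(S')\}\bigr).
  \]
\end{enumerate}
These steps define a table of the required size, computable in the required
time. In every word that it generates, the records of all tags but the last
form a partial play following Prover's strategy, and the tags hold the
corresponding memory states. Indeed, only the last tag changes without a
deletion, and when step~5 is reached $S'$ is a legal move for Refuter. As the
strategy is winning, it then supplies a box. So all required entries exist. It
remains to find a good trace on each infinite branch.

Call a component \emph{ready} if its set $X$ is empty. A component begins an
\emph{epoch} when it becomes ready, and again at each reset of its record. At
any point of a branch, the following holds for each ready component:
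\begin{quote}
$(*)$ For every $(A,k,B)$ in its record there is a trace segment of weight $k$
from $A$ to $B$ in this component, which starts during the current epoch and
ends at the present sequent.
\end{quote}
This is trivial at the start of an epoch. Since segments can wait, it is
preserved as long as the record is unchanged. We show that when a record is
updated by $e$, all triples obtained by adding $e$ have such segments, before
any reset is performed.

The triple $(C,0,C)$ needs no move. For the other new triples in step~3, extend
the old segment by the move just made. In step~4, let
$e=(E,\max(1,k'),C)$ come from a descent $(E,B)$ and a triple
$(B,k',\dia{\bar{d'}}C)\in S'$. Let $(A,k,E)\in S$. The record $S$ has not
changed since the last component was created. So $(*)$ gives a segment of
weight $k$ from $A$ to $E$ that ends just before this creation. Continue it by
waiting for the application of $(\mathrm{box})$ or $(\mathrm{prop})$ that moves
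$E$ to $B$, and making that move. Then wait at $B$ until the segment for
$(B,k',\dia{\bar{d'}}C)$ starts; it starts no earlier than the moment the last
component became ready. Follow that segment, and move to $C$ by the restart.
The resulting weight is $\max(k,1,k')$, as required. This proves $(*)$.

Now consider an infinite branch.

\emph{Case 1: some component is never deleted and is last infinitely often.}
Whenever it is last and ready, step~3 or step~5 is used. Each use of step~5 is
eventually followed by a use of step~4 that updates this component. So its
record is updated infinitely often by a triple that it does not absorb. Records
have bounded size, so there are infinitely many resets. Each reset yields a
loop $(A,k,A)$, with a corresponding segment inside the epoch that is ending.
Some loop occurs for infinitely many epochs. Join its segments by waiting at
$A$. This gives a good trace.

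\emph{Case 2: there is no such component.} The first component is never
deleted. If a component is never deleted, then at the final time when it is
last, step~5 creates a further component that is never deleted. We obtain an
infinite sequence of permanent components. Their final records
$S_0,S_1,\dots$ form a play following Prover's strategy. This play has a thread
$(B_i,k_i,E_i)$ with $\limsup_i k_i$ even and positive. By $(*)$, its $i$-th
triple has a segment ending just before permanent component $i+1$ is created.
As above, waiting and the descent $(E_i,B_{i+1})$ join this segment to the next
one. The descents have priority $1$, so the resulting trace is good.\qed
\end{proof}

Combining Thm.~\ref{thm:sound} with Lems.~\ref{lem:game}, \ref{lem:model}
and~\ref{lem:proof}, we obtain:

\begin{theorem}[Cut-free Completeness]\label{thm:complete}
A formula $\varphi$ of the two-way $\mu$-calculus is valid iff it has a pushdown
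proof in $\LNS_\mu$. In time $2^{\poly(|\varphi|)}$ one can either construct
such a proof or determine that $\varphi$ is not valid.\qed
\end{theorem}

The time bound matches Vardi's~\cite{Vardi}, and is optimal because the logic is
\textsc{ExpTime}-hard~\cite{FL}. As $\bar d=d$ is allowed, the theorem also
covers the $\mu$-calculus over symmetric frames.

\section{Incompleteness of calculi with bounded nesting}

We now return to modal formulae, and fix a logic with converse $L$. To make the
lower bound independent of any particular framework, we specify only how
sequents are read.

\begin{definition}
A \emph{structured sequent} $H[F_1,\dots,F_k]$ consists of modal formulae
$F_1,\dots,F_k$ and a finite set $H$ of formulae whose atoms are placeholders
$z_1,\dots,z_k$. Each $z_i$ occurs with only one sign, which is the \emph{sign}
of $F_i$. The \emph{readings} of the sequent are obtained by substituting the
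$F_i$ for the $z_i$ in the members of $H$. The sequent is \emph{valid} if some
reading belongs to $L$. Its \emph{nesting depth} is the greatest modal depth of
a member of $H$. Substitutions act on the $F_i$ and leave $H$ unchanged.
\end{definition}

A Gentzen sequent has nesting depth $0$. A hypersequent has depth $0$ if it is
read as asserting the validity of one of its components, and depth $1$ if it is
read as a disjunction of boxed components. Nested sequents, linear nested
sequents and display sequents are covered by their formula translations. We
place no bound on the number of formulae or components.

\begin{definition}
A rule application, possibly without premisses, is \emph{$\ell$-local} if it is
a substitution instance of an inference between structured sequents such that
\begin{itemize}
\item all formulae $F_i$ in this inference have modal depth at most $\ell$, and
\item every substitution instance of this inference preserves validity.
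\end{itemize}
A calculus is \emph{local} if, for some $\ell$, all its rule applications are
$\ell$-local.

A \emph{derivation of $A$} is a finite derivation of a sequent $H[A]$, where $H$
is such that $H[B]$ is valid exactly when $B\in L$. It is \emph{cut-free} if it
has the signed subformula property: each formula of each sequent occurs as a
subformula of $A$ with the sign that it has in the sequent.
\end{definition}

Finitely many sound rule schemes, with contexts such as $\Gamma$ or
$\Box\Gamma$, give a local calculus. To obtain the required inference, put an
atom for each formula variable and for each member of $\Gamma$. The rules need
only be admissible, and side-conditions restricting their use are harmless.

Our test formulae iterate the familiar counter-example to cut elimination for
converse. Put
\[
 \dia\circ A=A\lor\bigvee_{d}\dia dA,\qquad [\circ]A=A\land\bigwedge_d[d]A,\qquad
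 C_n=\dia\circ^np,\qquad T_n=\neg p\lor[\circ]^nC_n .
\]
Thus $C_n$ says that $p$ holds within distance $n$. Distance is symmetric, so
$T_n\in L$. We say that $L$ has \emph{bounded diameter} if
$C_n\to C_{n-1}\in L$ for some $n\ge1$.

\begin{lemma}\label{lem:swap}
Let $n>2c$. Let $B$ and $B'$ be formulae in which every negative occurrence of
$p$ has depth at most $c$. Suppose they differ only in that, at some positions
of depth at most $c$, one has $C_n$ where the other has $C_{n-1}$. Then
$B\in L$ iff $B'\in L$.
\end{lemma}

\begin{proof}
By symmetry it suffices to refute $B'$, given a world $w$ of an $L$-model at
which $B$ is false. Let $U$ be the set of worlds within distance $c$ of $w$. In
evaluating a formula at $w$, an occurrence of depth at most $c$ is evaluated
only at worlds of $U$.

Suppose $p$ holds somewhere in $U$. Since $2c\le n-1$, both $C_{n-1}$ and $C_n$
hold throughout $U$. Hence $B'$ is false at $w$.

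Otherwise, change the valuation to make $p$ false everywhere. For the negative
occurrences of $p$ this has no effect on the value at $w$, since $p$ was already
false on $U$. For the positive occurrences it preserves falsity, by
monotonicity. So $B$ is still false at $w$. In the new $L$-model $C_{n-1}$ and
$C_n$ are false everywhere, so $B'$ is false at $w$ too.\qed
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $n>2(h+\ell)$. Suppose $T_n$ has a cut-free derivation whose rule
applications are $\ell$-local and whose sequents have nesting depth at most
$h$. Then $C_n\to C_{n-1}\in L$.
\end{theorem}

\begin{proof}
Write $F^*$ for the result of replacing every occurrence of $C_n$ in $F$ by
$C_{n-1}$. This is unambiguous, since distinct occurrences of $C_n$ cannot
overlap. For a sequent, apply $*$ to its formulae $F_i$. We show by induction
on the derivation that $\mathcal S^*$ is valid for each of its sequents
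$\mathcal S$.

Consider a rule application, obtained by a substitution $\sigma$ from an
inference as in the definition of $\ell$-locality. Put
$\sigma^*(q)=\sigma(q)^*$. We claim that for each premiss or conclusion
$\mathcal U$ of this inference,
\begin{equation}\label{eq:commute}
 \mathcal U\sigma^*\text{ is valid}\quad\text{iff}\quad
 (\mathcal U\sigma)^*\text{ is valid.}
\end{equation}
Let $F$ be a formula of $\mathcal U$. An occurrence of $C_n$ in $F\sigma$ either
lies inside a copy of some $\sigma(q)$, or starts at a non-atomic position of
$F$. Occurrences of the first kind are replaced in both $F\sigma^*$ and
$(F\sigma)^*$. Those of the second kind are replaced only in $(F\sigma)^*$, and
have depth at most $\ell$. So corresponding readings of the two sequents
in~\eqref{eq:commute} differ only by such replacements at depth at most
$h+\ell$.

The formula $T_n$ has just one negative occurrence of $p$. It lies under no
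modality and in no occurrence of $C_n$. By the signed subformula property, the
negative occurrences of $p$ in the readings of $\mathcal U\sigma$ therefore have
depth at most $h$, and the occurrences of $C_n$ that we replace are positive.
So the replacements create no negative occurrences of $p$. Now
Lem.~\ref{lem:swap}, with $c=h+\ell$, proves~\eqref{eq:commute}.

By the induction hypothesis and~\eqref{eq:commute}, the premisses of the
inference are valid under $\sigma^*$. Hence so is its conclusion. A second use
of~\eqref{eq:commute} completes the induction.

At the root we obtain $T_n^*=\neg p\lor[\circ]^nC_{n-1}\in L$. Suppose $C_n$
holds at a world $v$ of an $L$-model. Then $p$ holds at some $w$ within
distance $n$ of $v$, and $T_n^*$ at $w$ gives $C_{n-1}$ at $v$. Thus
$C_n\to C_{n-1}\in L$.\qed
\end{proof}

\begin{corollary}\label{cor:lower}
If every theorem of $L$ has a cut-free derivation in a local calculus of
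bounded nesting depth, then $L$ has bounded diameter. If $L$ does not have
bounded diameter, then every cut-free derivation of $T_n$ with $\ell$-local
rules contains a sequent of nesting depth at least $n/2-\ell$.\qed
\end{corollary}

The modal depth of $T_n$ is $2n$. So the nesting depth must grow linearly with
the modal depth, which is the rate attained by the proof search of~\cite{GL}.

\section{Application: Hypersequents for $\KB$ and related logics}

\begin{theorem}\label{thm:logics}
None of the following logics has a complete, local, cut-free calculus of
bounded nesting depth:
\begin{enumerate}
\item $\KB$, $\mathsf{KDB}$ and $\mathsf{KTB}$;
\item $\Kt$ and its extensions by any of seriality, reflexivity and
  transitivity;
\item bi-intuitionistic logic.
\end{enumerate}
In particular, none has such a hypersequent calculus.
\end{theorem}

\begin{proof}
The logics in~1 are sound for the natural numbers with $iRj$ iff $|i-j|\le1$.
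Those in~2 are sound for the partial order
$u_0\ge v_1\le u_1\ge v_2\le u_2\ge\cdots$. Both frames have worlds at every
finite distance, so these logics do not have bounded diameter, and
Cor.~\ref{cor:lower} applies.

For~3, models are partial orders with upward closed valuations. The
co-implication $A\prec B$ holds at $w$ iff some $v\le w$ satisfies $A$ but not
$B$. Read ``depth'' as the nesting depth of $\to$ and $\prec$, and measure
distance in the comparability graph. Signs are reversed to the left of $\to$
and to the right of $\prec$. Put $\neg A=A\to\bot$ and
${\sim}A=\top\prec A$, and let
\[
 C_n=({\sim}\neg)^np,\qquad T_n=p\to(\neg{\sim})^nC_n .
\]
The atom $p$ occurs positively in $C_n$. The formula $C_n$ holds at every world
within distance $n$ of a world satisfying $p$, and it holds nowhere if $p$ holds
nowhere. So the proof of Lem.~\ref{lem:swap} applies unchanged. The negative
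occurrence of $p$ in $T_n$ now has depth $1$, so we take $c=h+\ell+1$ and
$n>2c$. The induction in Thm.~\ref{thm:lower} then turns a cut-free derivation
of $T_n$ into the validity of $p\to(\neg{\sim})^nC_{n-1}$.

Now ${\sim}\neg A\to B$ is valid iff $A\to\neg{\sim}B$ is valid: both say that,
in every model, $B$ holds at each world below a world satisfying $A$. Hence
$T_n$ is valid, and a cut-free derivation of it would make $C_n\to C_{n-1}$
valid. But this formula fails at $u_n$ in the partial order above, if $p$ holds
only at $u_0$.\qed
\end{proof}

The other twelve logics of the modal cube do have local cut-free calculi of
bounded depth. There are Gentzen calculi for $\mathsf K$, $\mathsf{KD}$,
$\mathsf{KT}$, $\mathsf{K4}$, $\mathsf{KD4}$ and $\mathsf{S4}$, and layered
sequent calculi of depth at most two for the six logics containing
$\mathsf{K5}$~\cite{GJK}. So the three exceptions in~\cite{Kushida} cannot be
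removed by a different choice of local rules.

Each hypothesis of the lower bound is needed. Logics of bounded diameter, such
as $\mathsf{S5}$, can have cut-free hypersequent calculi~\cite{Avron}. If signs
are ignored, Takano's calculus with analytic cut is complete for
$\KB$~\cite{Takano}. Without locality one could take all valid sequents as
axioms. Without a bound on nesting there are the calculi of~\cite{GL}.

\section{Conclusion}

For $\Kt$, $\KB$ and their relatives, local cut-free calculi need unbounded
nesting. They do not need branching, or access to anything but the last two
components, and this remains true with arbitrary least and greatest fixpoints.
The same restriction to the end of the list makes the infinite proofs finitely
presentable. In this sense linear nested sequents provide the structure that
converse requires.

Two problems remain. Our completeness proof is semantic, and we have not given
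a procedure that eliminates cuts from pushdown proofs by rewriting. Also,
bounded diameter is only shown to be necessary for a cut-free calculus of
bounded depth. It would be interesting to know for which logics of bounded
diameter such a calculus exists.

\end{document}
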